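\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\Aut}{\mathrm{Aut}_{CR}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Up}{\Upsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Semicontinuity of CR automorphism groups]{An elementary proof of the semicontinuity theorem for CR automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Joo's CR version of the Greene-Krantz semicontinuity theorem, in every dimension. An ordinary differential inequality along horizontal geodesics takes the place of the CR Yamabe problem and of subelliptic theory.
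\end{abstract}

\maketitle

\section{Introduction}

A small perturbation of a geometric structure may destroy symmetries, but it is not expected to create new ones. This principle is called the semicontinuity of automorphism groups. Its model is a theorem of Ebin.

\begin{thm}[\cite{Eb}]\label{t;Ebin}
If Riemannian metrics $g_k$ on a compact manifold converge smoothly to a metric $g_0$, then for large $k$ some diffeomorphism conjugates the isometry group of $g_k$ into that of $g_0$.
\end{thm}

Greene and Krantz established a counterpart in several complex variables, which was carried to finite differentiability in \cite{GKKS}.

\begin{thm}[\cite{GK}]\label{t;GK}
If smoothly bounded strongly pseudoconvex domains $\Omega_k\subset\CC^n$ converge smoothly to another such domain $\Omega_0$, then for large $k$ some diffeomorphism $\Omega_k\to\Omega_0$ conjugates $\mathrm{Aut}(\Omega_k)$ into $\mathrm{Aut}(\Omega_0)$.
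\end{thm}

Automorphisms of these domains correspond to CR automorphisms of their boundaries. Joo showed that the boundary statement holds for abstract CR manifolds, embeddable or not. His result is the subject of this paper.

\begin{thm}[\cite{Jo}]\label{t;main}
Let $M$ be a compact manifold of dimension $2n+1\geq 3$, and let $J_k$ be smooth strongly pseudoconvex CR structures on $M$ converging in the $C^\infty$-sense to a smooth strongly pseudoconvex CR structure $J_0$. If $\Aut(M,J_0)$ is compact, then for every large $k$ there is a diffeomorphism $\varphi_k$ of $M$ such that $\varphi_k\circ\Aut(M,J_k)\circ\varphi_k^{-1}$ is a Lie subgroup of $\Aut(M,J_0)$.
\end{thm}

The difficulty is to bound the automorphisms of $J_k$ uniformly in $k$. Joo's argument, the only earlier proof known to us, adapts Schoen's proof \cite{Sc} that the sphere is the only compact connected example with a noncompact group. It splits according to the sign of the CR Yamabe invariant. In the nonpositive case it solves the Yamabe problem. In the positive case it uses Green functions, Folland-Stein estimates, a Harnack inequality, the characterization of the Heisenberg group and a removable singularity theorem to identify $(M,J_0)$ with the sphere. Geometric proofs of Schoen's theorem, which concerns one fixed structure, were given by Frances \cite{Fr} and, for compact manifolds, by Kloeckner and Minerbe \cite{KM}. They rely on Cartan geometry or on the dynamics of the flat model.

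Our proof needs none of these tools, does not use Schoen's theorem, and has no case distinction. The point is that one need not recognize the sphere: it is enough to produce one vector field. Write $F^*\theta=w^{-1}\theta$ for an automorphism $F$ and a contact form $\theta$. Then $w$ is the contact Hamiltonian of the pull-back of the Reeb field. If $\max w\to\infty$ along a sequence, we show that $w/\max w$ subconverges to the Hamiltonian of a nonzero infinitesimal automorphism of $J_0$ which vanishes at a point together with its first derivatives. A compact group has no such generator. (On the unit sphere, for instance, the factors $w=|1-rz_1|^2/(1-r^2)$ with $r\to1$ give the limit $|1-z_1|^2/4$, the Hamiltonian of a parabolic flow.)

As in \cite{Sc,Jo}, we study the blow-up of the pseudoconformal factor through the transformation laws of curvature and torsion, which are due to Lee \cite{Le1}. As in \cite{GK,Jo}, the final conjugation comes from Ebin's theorem. The equation for infinitesimal automorphisms is standard (see \cite{Le2}). That it has finite type is also classical (see \cite{CM}, and \cite{EG} for a general theory), and we verify this directly. What we add is the differential inequality of Lemma \ref{l;ode} and its use in the limiting argument just described.

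\section{Strongly pseudoconvex CR manifolds}

Throughout, $M$ is compact and has no boundary. It need not be connected.

\subsection{CR and pseudohermitian structures}
Let $J$ be a strongly pseudoconvex CR structure on a contact distribution $H\subset TM$, with $i$-eigenbundle $H^{1,0}\subset\CC\otimes H$. Vectors in $H$ or $\CC\otimes H$ are called \emph{horizontal}. Fix a pseudohermitian structure, that is, a $1$-form $\theta$ with kernel $H$ such that $|v|^2:=d\theta(v,Jv)$ is positive definite on $H$. Its Reeb field $T$ is defined by $\theta(T)=1$ and $d\theta(T,\cdot)=0$, and $J$ is extended to $TM$ by $JT=0$. The convergence in Theorem \ref{t;main} means that, for suitable pseudohermitian structures, $\theta_k\to\theta_0$ and $J_k\to J_0$ smoothly as tensors.

The \emph{factor} of $F\in\Aut(M,J)$ is the function $w=w_F>0$ defined by $F^*\theta=w^{-1}\theta$. Since $F^*d\theta=w^{-1}d\theta$ on $H$, we have
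\begin{equation}\label{e;factor}
|F_*v|^2=w^{-1}|v|^2\quad(v\in H),\qquad
F^*(\theta\wedge d\theta^n)=w^{-n-1}\,\theta\wedge d\theta^n .
\end{equation}
Moreover $w_{F^{-1}}\circ F=1/w_F$. So if the factors of a group of automorphisms are at most $m$, they are also at least $1/m$.

The constants $C$ in this section depend only on bounds for finitely many derivatives of $\theta$ and of local unitary frames of $H^{1,0}$. For a smoothly convergent sequence of CR structures with a common $\theta$, the Gram-Schmidt process gives smoothly convergent frames. \emph{The constants are therefore uniform along such a sequence.}

\subsection{Pseudoconformal change and horizontal geodesics}
The Webster connection $\nabla$ \cite{We} preserves $H$, $J$, $T$ and $|\cdot|$. Its geodesics thus exist for all time, and a geodesic with horizontal initial velocity stays horizontal and has constant speed.

Write $d\theta=ig_{\al\bar\be}\,\theta^\al\wedge\theta^{\bar\be}$ in an admissible coframe. Let $A_{\al\be}$, $R_{\al\bar\be}$ and $R$ be the Webster torsion, Ricci curvature and scalar curvature, and put $P_{\al\bar\be}=\frac1{n+2}\big(R_{\al\bar\be}-\frac{R}{2(n+1)}g_{\al\bar\be}\big)$. For $\tilde\theta=e^\Up\theta$ one has, in a fixed frame of $H^{1,0}$,
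\begin{equation}\label{e;trans}
\begin{aligned}
\tilde A_{\al\be}&=A_{\al\be}+i\Up_{\al\be}-i\Up_\al\Up_\be,\\
\tilde P_{\al\bar\be}&=P_{\al\bar\be}-\tfrac12(\Up_{\al\bar\be}+\Up_{\bar\be\al})-\tfrac12\Up_\sigma\Up^\sigma g_{\al\bar\be},
\end{aligned}
\end{equation}
where the indices on $\Up$ denote covariant derivatives for $\theta$. This is \cite[Lemma 2.4]{Le1}, in the form given in \cite[\S2]{GG}.

\begin{lem}\label{l;ode}
There is a constant $C$ with the following property. For every $F\in\Aut(M,J)$ and every horizontal geodesic $\ga$ of speed at most $1$, the function $w(t)=w_F(\ga(t))$ satisfies
\begin{equation}\label{e;ode}
w''\geq \frac34\,\frac{(w')^2}{w}-C(1+w).
\end{equation}
Consequently, for all $t\in\RR$,
\begin{align}
|w'|&\leq (1+C)(1+\max w_F),\label{e;grad}\\
t^2w''-3tw'+3w&\geq -Ct^2(1+w).\label{e;euler}
\end{align}
\end{lem}

\begin{proof}
For $v=Z+\bar Z$ with $Z\in H^{1,0}$, put $Q_\theta(v)=2P(Z,\bar Z)+2\,\RE\big(iA(Z,Z)\big)$. By \eqref{e;trans} and the Cauchy-Schwarz inequality,
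\begin{align*}
Q_{\tilde\theta}(v)-Q_\theta(v)
&\leq-\nabla^2\Up(v,v)+2\,\RE\big((Z\Up)^2\big)-|Z\Up|^2\\
&\leq-\nabla^2\Up(v,v)+\tfrac14(v\Up)^2 .
\end{align*}
For the second line, write $Z\Up=a+ib$. Then $v\Up=2a$ and $2(a^2-b^2)-(a^2+b^2)\leq a^2$.

Now take $\tilde\theta=F^*\theta$, so that $\Up=-\log w_F$, and take $v=\ga'$. The last expression becomes $w''/w-\frac34(w'/w)^2$. On the other hand $Q_{\tilde\theta}(v)=Q_\theta(F_*v)$, so $Q_{\tilde\theta}(v)-Q_\theta(v)\geq-C(w^{-1}+1)$ by \eqref{e;factor}. This proves \eqref{e;ode}.

With $m=\max w_F$ we obtain $w''\geq-C(1+m)$, and Taylor's formula gives $m\geq w(t\pm1)\geq\pm w'(t)-C(1+m)$. This yields \eqref{e;grad}. Finally, \eqref{e;euler} follows from \eqref{e;ode} and $\frac{3}{4w}(tw'-2w)^2\geq0$.
\end{proof}

\subsection{Contact Hamiltonians and horizontal estimates}
The vector fields whose flows preserve $H$ are exactly the fields $X_f$, with $f$ a smooth real function, defined by
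\begin{equation}\label{e;ham}
\theta(X_f)=f,\qquad d\theta(X_f,v)=-vf\quad(v\in H);
\end{equation}
see \cite[\S2.3]{Ge}. Note that $X_f$ depends pointwise linearly on $f$ and $df|_H$. For sections $Z,W$ of $H^{1,0}$ put
$$Df(Z,W)=d\theta([X_f,Z],W).$$
Since $H^{1,0}$ is its own $d\theta$-annihilator in $\CC\otimes H$, this is a tensor, and $Df=0$ if and only if the flow of $X_f$ consists of CR automorphisms. Applying $Z$ to the identity $d\theta(X_f,W)=-Wf$ gives
\begin{equation}\label{e;symbol}
Df(Z,W)=ZWf+\big(\text{terms linear in $f$ and $df|_H$}\big).
\end{equation}
If $F\in\Aut(M,J)$ has factor $w$, then the field $F^*X_f$ preserves $H$ and $\theta(F^*X_f)=w\cdot(f\circ F)$. As $F^*d\theta=w^{-1}d\theta$ on $H$, it follows that
\begin{equation}\label{e;nat}
D\big(w\cdot(f\circ F)\big)=w\,F^*(Df).
\end{equation}

Fix real horizontal vector fields $Y_1,\dots,Y_r$ on $M$ which span $H$ everywhere. Let $\|f\|_l$ be the largest of the numbers $\sup|Y_{\mu_1}\cdots Y_{\mu_j}f|$ with $0\leq j\leq l$. For vector-valued functions we take the maximum over the components. We identify $Df$ with its components $Df(Y_\mu^{1,0},Y_\nu^{1,0})$, where $Y^{1,0}=\frac12(Y-iJY)$. The $Y_\mu$ and their brackets span $TM$, so $\|f\|_{C^l}\leq C_l\|f\|_{2l}$.

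Landau's inequality $\sup|y'|^2\leq4\sup|y|\,\sup|y''|$ on $\RR$, applied along the integral curves of the $Y_\mu$, gives $\|f\|_l^2\leq4\|f\|_{l-1}\|f\|_{l+1}$. Thus $\log\|f\|_l+l^2\log2$ is convex in $l$, and
\begin{equation}\label{e;interp}
\|f\|_{j+1}\leq C_l\,\|f\|_1^{1-j/l}\,\|f\|_{l+1}^{j/l}\qquad(0\leq j\leq l).
\end{equation}

\begin{lem}\label{l;finite}
\emph{(a)} For $l\geq8$ and smooth real $f$, we have $\|f\|_l\leq C_l(\|Df\|_{l-2}+\|f\|_{l-1})$.

\emph{(b)} A continuous real function $f$ with $Df=0$ in the sense of distributions is smooth.
\end{lem}

\begin{proof}
Choose a local frame $Z_\al$ of $H^{1,0}$ with $d\theta(Z_\al,\bar Z_\be)=i\delta_{\al\be}$, and put $S=-iT$. Then $[Z_\al,\bar Z_\be]-\delta_{\al\be}S$, $[Z_\al,Z_\be]$, $[S,Z_\al]$ and their conjugates are horizontal. Let $\cD_l$ be the span, with smooth coefficients, of the products of at most $l$ horizontal fields. Give $Z_\al,\bar Z_\al$ weight $1$ and $S$ weight $2$. A word of weight $l$ in these letters lies in $\cD_l$. Modulo $\cD_{l-1}$, its letters commute, except for the rule $Z_\al\bar Z_\al\equiv\bar Z_\al Z_\al+S$.

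Call a word of weight $l$ \emph{reducible} if, modulo $\cD_{l-1}$, it is a combination of words of weight $l$ ending in some $Z_\al Z_\be$ or $\bar Z_\al\bar Z_\be$. This property is preserved by conjugation and by adding letters on the left. We claim that all words of weight at least $8$ are reducible. With $Z=Z_1$, the commutation rule gives
$$Z^3\bar Z^2\equiv\bar Z^2Z^3+6S\bar ZZ^2+6S^2Z.$$
Hence $S^2Z$ is reducible, and so are $S^2\bar Z$ and $S^3\equiv ZS^2\bar Z-\bar ZS^2Z$. Modulo lower weight, any word is a combination of words of the same weight of the form
$$\bar Z_{\be_1}\cdots\bar Z_{\be_b}\,Z_{\al_1}\cdots Z_{\al_c}\,S^a .$$
Such a word is reducible if $a\geq3$ or $c\geq2$. It is also reducible if $c\leq1$ and $b\geq3$, because moving the $S$'s and the $Z_\al$ to the left removes at most one $\bar Z_\be$. The remaining words have weight $2a+b+c\leq7$. This proves the claim.

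By the claim and \eqref{e;symbol}, a horizontal derivative of order $l\geq8$ of a real distribution $f$ is a sum of operators in $\cD_{l-2}$ applied to the components of $Df$ and $\overline{Df}$, plus an operator in $\cD_{l-1}$ applied to $f$. This gives (a).

For (b), let $V$ be the vector of all $Y_{\mu_1}\cdots Y_{\mu_j}f$ with $0\leq j\leq7$. Then locally $Y_\mu V=B_\mu V$ with smooth matrices $B_\mu$. Taking brackets, we see that every first derivative of $V$ is a smooth matrix times $V$. So whenever $V$ lies in a local Sobolev space of order $s$, it lies in the one of order $s+1$. Hence $V$ is smooth.
\end{proof}

\section{Proof of Theorem \ref{t;main}}

We use Ebin's theorem in its version for compact groups, which involves no CR geometry. It follows from Ebin's work by averaging a metric and applying the theorem of Montgomery and Zippin \cite{MZ} on nearby subgroups of a Lie group.

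\begin{thm}[\cite{Eb}; see {\cite[\S2]{GKKS}}]\label{t;gp}
Give $\Diff(M)$ the $C^\infty$-topology, and let $G_0,G_1,G_2,\dots$ be compact subgroups. If each neighborhood of $G_0$ contains $G_k$ for all large $k$, then $G_k$ is conjugate in $\Diff(M)$ to a subgroup of $G_0$ for all large $k$.
\end{thm}

We first fix the contact structure. For large $k$, all the forms $(1-t)\theta_0+t\theta_k$, $0\leq t\leq1$, are contact forms. Gray's stability theorem \cite[Theorem 2.2.2]{Ge} gives diffeomorphisms $\psi_k$ such that $\psi_k^*\theta_k$ is a positive multiple of $\theta_0$. They tend smoothly to the identity, since the vector fields generating the isotopies tend smoothly to zero. Replacing $J_k$ by $\psi_k^*J_k$ conjugates its group and preserves the convergence. So we may assume that all the $J_k$ have the same distribution $H$ and the same pseudohermitian structure $\theta=\theta_0$.

Put $G_k=\Aut(M,J_k)$, and let $D_k$ be the operator $D$ of $J_k$. We assume only that $G_0$ is compact in the $C^0$-topology. As in \cite{Jo}, the theorem reduces to the following statement.

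\begin{prop}\label{p;compact}
In the $C^\infty$-topology, $G_0$ is compact, $G_k$ is compact for large $k$, and each neighborhood of $G_0$ contains $G_k$ for all large $k$.
\end{prop}

Indeed, Theorem \ref{t;gp} then conjugates $G_k$ onto a closed subgroup of $G_0$. This is a Lie subgroup, since $G_0$ preserves a Riemannian metric by averaging and is thus a closed subgroup of an isometry group.

\subsection{Bounded factors control all derivatives}
The next lemma does not use the compactness of $G_0$. In particular it applies to any constant sequence of CR structures.

\begin{lem}\label{l;conv}
Suppose that $F_k\in G_k$ and $1/m\leq w_{F_k}\leq m$ for a constant $m$. Then a subsequence of $\{F_k\}$ converges smoothly to an element of $G_0$.
\end{lem}

\begin{proof}
We drop the index $k$; all constants are independent of it. Embed $M$ in $\RR^d$, with coordinate functions $x^1,\dots,x^d$, and put $x^0=1$. Consider
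$$U=(U^0,\dots,U^d),\qquad U^a=w\cdot(x^a\circ F),$$
so that $w=U^0$ and $F=(U^1,\dots,U^d)/U^0$. By \eqref{e;factor} and \eqref{e;grad}, $\|U\|_1\leq C$.

Extend $(v,v')\mapsto Dx^a(v^{1,0},v'^{\,1,0})$ from $H$ to a smooth field $\Psi^a$ of bilinear forms on $\RR^d$, using orthogonal projection onto $H$ and a fixed tubular neighborhood and cutoff. By \eqref{e;nat}, the components of $DU^a$ are $w\,\Psi^a_F(Y_\mu F,Y_\nu F)$. Therefore
$$DU=\Phi(U,Y_1U,\dots,Y_rU),$$
where $\Phi$ is smooth on $\{U^0>0\}$. Its arguments range in a fixed compact subset of this set, on which each derivative of $\Phi$ is bounded independently of $k$.

Fix $l\geq7$ and put $K=1+\|U\|_{l+1}$. By \eqref{e;interp}, $\|U\|_{j+1}\leq C_lK^{j/l}$ for $0\leq j\leq l$. By the chain rule, $\|DU\|_{l-1}$ is at most $C_l$ times a sum of products $\|U\|_{j_1+1}\cdots\|U\|_{j_s+1}$ with $s\geq0$ and $j_1+\dots+j_s\leq l-1$. Lemma \ref{l;finite}(a) now gives
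$$K\leq 1+C_l\big(\|DU\|_{l-1}+\|U\|_l\big)\leq C_l'K^{(l-1)/l},$$
so $K$ is bounded. Hence $\{F_k\}$ is bounded in every $C^l$-norm, and so is $\{F_k^{-1}\}$ by the same argument. By the Arzel\`a-Ascoli theorem a subsequence converges smoothly to a diffeomorphism, which preserves $H$ and $J_0$.
\end{proof}

It follows that $G_0$ is compact in the $C^\infty$-topology, as is well known \cite{Sc}. To see this, fix a Riemannian metric. The sets of elements of $G_0$ with Lipschitz constant at most $j$ are $C^0$-closed and cover $G_0$. By Baire's theorem one of them has an interior point, so finitely many of its translates cover $G_0$. Thus $G_0$ is uniformly Lipschitz, its factors are bounded above and below, and Lemma \ref{l;conv} applies to the constant sequence $J_0$. In particular, $G_0$ preserves a Riemannian metric.

\subsection{The factors are bounded}

\begin{lem}\label{l;bound}
There are $m$ and $N$ such that $w_F\leq m$ for all $F\in G_k$ with $k>N$.
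\end{lem}

\begin{proof}
Otherwise, after passing to a subsequence, there are $F_k\in G_k$ whose factors $w_k$ satisfy $m_k:=\max w_k\to\infty$. Put $h_k=w_k/m_k$. By \eqref{e;grad}, the horizontal first derivatives of $h_k$ are uniformly bounded. Nearby points of $M$ are joined by short horizontal paths, by the Chow-Rashevskii theorem \cite[Chapter 2]{Mo}, so $\{h_k\}$ is equicontinuous. We may therefore assume that $h_k\to h$ uniformly, where $h\geq0$ and $\max h=1$.

\smallskip
\emph{The function $h$ is smooth, and the flow of $X_h$ lies in $G_0$.}
Taking $f=1$ in \eqref{e;nat} gives $D_kw_k=w_kF_k^*(D_k1)$. This is uniformly bounded, because $F_k^*$ multiplies the norm of a bilinear form on $H^{1,0}$ by $w_k^{-1}$, by \eqref{e;factor}. Hence $D_kh_k\to0$ uniformly. The coefficients of $D_k$ converge smoothly to those of $D_0$, so $D_0h=0$ in the sense of distributions. The assertion follows from Lemma \ref{l;finite}(b).

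\smallskip
\emph{The function $h$ has a zero on each component $M'$ of $M$.}
By \eqref{e;factor}, $\int_{M'}w_k^{-n-1}\,\theta\wedge d\theta^n$ is the volume of the component $F_k(M')$, which is bounded away from zero. Hence $\min_{M'}w_k$ is bounded, and $\min_{M'}h=0$.

\smallskip
\emph{At a zero $p$ of $h$, the field $X_h$ and its first derivatives vanish.}
Since $p$ is a minimum, $dh_p=0$ and the Hessian $\mathrm{Hess}_p\,h$ is positive semidefinite. Let $v\in H_p$ be a vector with $|v|\leq1$ for every $J_k$, and let $\ga_k$ be the geodesic of $(J_k,\theta)$ with initial velocity $v$. The connections converge smoothly, so $h_k\circ\ga_k\to y:=h\circ\ga_0$ locally uniformly on $\RR$. Divide \eqref{e;euler} by $m_k$ and let $k\to\infty$. As this inequality is linear, we obtain
$$t^2y''-3ty'+3y\geq-Ct^2y$$
in the sense of distributions, and hence pointwise, since $y$ is smooth. Now $y=at^2+O(t^3)$ with $2a=\mathrm{Hess}_p\,h(v,v)\geq0$. The left side equals $(2-6+3)at^2+O(t^3)$, and the right side is $O(t^4)$. Hence $a=0$.

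A null vector of a semidefinite form lies in its kernel, so $\mathrm{Hess}_p\,h(\xi,v)=0$ for all $\xi\in T_pM$ and $v\in H_p$. Thus $h$ and all the $Y_\mu h$ vanish at $p$ together with their first derivatives. By \eqref{e;ham}, so does $X_h$.

\smallskip
Consequently the flow of $X_h$ fixes a point in each component of $M$, and its differential there is the identity. This flow lies in $G_0$, so it consists of isometries of a Riemannian metric, and is therefore trivial. Then $h=\theta(X_h)=0$, which contradicts $\max h=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p;compact}]
The compactness of $G_0$ was shown above. By Lemma \ref{l;bound}, $1/m\leq w_F\leq m$ for all $F\in G_k$ with $k>N$. For each such $k$, Lemma \ref{l;conv} applied to the constant sequence $J_k$ shows that $G_k$ is compact. If an open neighborhood of $G_0$ missed some $F_k\in G_k$ for infinitely many $k$, no subsequence of these $F_k$ could converge to an element of $G_0$, contrary to Lemma \ref{l;conv}. This proves the proposition, and with it Theorem \ref{t;main}.
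\end{proof}

\end{document}
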